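\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\begin{center}
{\Large\bf Global strong solutions in three dimensions\\ for phase separation and phase transition systems\\[1mm] with the full energy balance}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
{\bf Abstract.} We study the viscous Cahn--Hilliard equation and the Allen--Cahn equation, with logarithmic or double obstacle potential, coupled with the complete balance of internal energy in a bounded domain of $\R^3$. In contrast with the entropy balance models, the quadratic dissipation is retained. For the Fourier law we prove that there is a unique global strong solution for data of any size, provided that the entropy jump between the pure phases, divided by the specific heat, lies below an explicit threshold. The threshold exceeds $4.98$ whatever the other coefficients are. This covers the full model of Fr\'emond in its usual normalization. If the conductivity grows like $\theta^q$ with $q>1/3$, no condition on the coefficients is needed. The main tool is a Liouville theorem for a scale invariant limit system.
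\end{quote}

\section{Introduction and results}

Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary $\Gamma$. The subject of this paper is the system
\begin{align}
&c_s\partial_t\theta+\lambda'(\varphi)\theta\,\partial_t\varphi-\dv(\kappa(\theta)\nabla\theta)
 =\tau|\partial_t\varphi|^2+|\nabla\mu|^2+f\theta,\label{e1}\\
&\partial_t\varphi-\Delta\mu=0,\label{e2}\\
&\mu=\tau\partial_t\varphi-\gamma\Delta\varphi+\xi+\sigma'(\varphi)-\lambda'(\varphi)\theta,\qquad \xi\in\beta(\varphi),\label{e3}
\end{align}
posed in $\Omega\times(0,T)$, together with
\begin{equation}\label{e4}
\partial_\nu\theta=\partial_\nu\mu=\partial_\nu\varphi=0\ \text{ on }\Gamma\times(0,T),\qquad
\theta(0)=\theta_0,\quad\varphi(0)=\varphi_0\ \text{ in }\Omega .
\end{equation}
The unknowns are the absolute temperature $\theta$, the order parameter $\varphi$ and the chemical potential $\mu$. The specific heat $c_s$, the viscosity $\tau$ and the interface coefficient $\gamma$ are positive constants. The function $\kappa$ is the heat conductivity, $\lambda(\varphi)$ is the part of the entropy due to the phase, and $f$ is an entropy source. The graph $\beta$ is the subdifferential of a convex function $\widehat\beta$ with domain $[-1,1]$. The two standard examples are
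\[
\widehat\beta_{log}(s)=(1+s)\ln(1+s)+(1-s)\ln(1-s),\qquad \widehat\beta_{ind}(s)=0\qquad(|s|\le1).
\]
We also treat the nonconserved case, in which \eqref{e2} is replaced by $\mu=0$. It contains the full model of phase transitions with microscopic movements \cite{BFL,Fr},
\begin{equation}\label{fremond}
\partial_t\theta+\theta\,\partial_t\chi-\kappa\Delta\theta=|\partial_t\chi|^2,\qquad
\partial_t\chi-\Delta\chi+\partial I_{[0,1]}(\chi)\ni\theta-\theta_c .
\end{equation}

For $\kappa(\theta)=\eta\theta$, division of \eqref{e1} by $\theta$ gives
\[
\partial_t(c_s\ln\theta+\lambda(\varphi))-\eta\Delta\theta=f+\frac{\eta|\nabla\theta|^2+\tau|\partial_t\varphi|^2+|\nabla\mu|^2}{\theta}.
\]
The entropy balance models (see, e.g., \cite{BCF}) drop the last term, on the assumption that perturbations are small. For the resulting phase separation system, global weak solutions were obtained by Gilardi and Rocca \cite{GR} and by Colli and Kurima \cite{CK}. The latter paper is our starting point. We ask whether the system is globally well posed without that simplification.

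For the Fourier law, that is, for constant $\kappa$, this is a long-standing question already in the nonconserved case. Global strong solutions of \eqref{fremond} were found in one dimension by Luterotti and Stefanelli \cite{LS}. In three dimensions, Feireisl, Petzeltov\'a and Rocca \cite{FPR} constructed weak solutions for which the heat equation is replaced by an entropy inequality and the balance of total energy. They obtained well-posedness when the conductivity grows like a high power $\theta^q$ (namely $q\ge3$; see the account in \cite{LRS}). Lasarzik, Rocca and Schimperna \cite{LRS} proved weak existence, local strong existence and weak-strong uniqueness for regular potentials. Global well-posedness under the Fourier law is recorded as open in \cite{LRS}; see also \cite{BCJV,ERS}. For conserved models of this type, we mention the two-dimensional theory with power-like conductivity in \cite{ERS}, the generalized solutions with a non-Fourier flux in \cite{MaS} for a model derived in \cite{MS}, and the local strong solutions in \cite{GGKT}.

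We prove two results, both for data of arbitrary size. Theorem~\ref{T1} gives global strong well-posedness if $\kappa$ grows at least like $\theta^q$ with $q>1/3$. This includes the law $\kappa=\eta\theta$ which underlies \cite{CK}. Theorem~\ref{T2}, the main result, gives the same conclusion for the Fourier law and $\lambda(s)=\ell s$, in particular whenever
\begin{equation}\label{simple}
\frac{2\ell}{c_s}\le 4.98+8.88\sqrt{\frac{\kappa\tau}{c_s\gamma}} .
\end{equation}
The left-hand side is $L/(c_s\theta_c)$, where $L$ is the latent heat at the transition temperature $\theta_c$. It equals $1$ for \eqref{fremond}, and it is less than $0.6$ for the melting of ice. We do not know whether some restriction of this kind is necessary. The case $\tau=0$ and polynomial potentials are not covered.

Let us explain the difficulty and the method. Under the Fourier law the principal part of the system is invariant under $(\theta,\varphi)\mapsto(R^2\theta,\varphi)(Rx,R^2t)$, and in three dimensions the energy is supercritical for this scaling. We rescale around maximum points of $\theta$, in the manner of Gidas and Spruck \cite{GS}, and prove a Liouville theorem for the limit. The key point is to control the energy flux $\partial_t\varphi\nabla\varphi$, which the entropy production does not do. We construct a substitute for the entropy, which behaves like $\theta^ah(\varphi)$ with $a>1/2$ and whose production dominates the flux. The limit order parameter is bounded and supercaloric, and this makes the scaled energy small at large scales. An iteration of the type used in \cite{CKN} then carries the smallness down to all scales.

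Some of these ideas have counterparts elsewhere. Testing a heat equation with negative powers of the unknown goes back to \cite{BG}, and weighted power functionals are used for chemotaxis in \cite{Tao}. Shi, Wang and Yang \cite{SWY1,SWY2} recently proved regularity for chemotaxis-consumption systems by combining the convergence of a rescaled subcaloric signal, a heat decomposition and $\ep$-regularity. The last part of our Liouville argument is of the same nature. Their proof also relies on an entropy estimate specific to that system, and here Lemmas~\ref{mult} and~\ref{diss} take its place.

\section{Statement of problems and main results}

We denote by (P)$_{\rm c}$ the conserved problem \eqref{e1}--\eqref{e4}, and by (P)$_{\rm n}$ the problem obtained by replacing \eqref{e2} with $\mu=0$. A statement about (P) refers to both. The following conditions are assumed throughout.
\begin{enumerate}
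\item[(C1)] $\beta=\partial\widehat\beta$, where $\widehat\beta:\R\to[0,+\infty]$ is convex, finite and continuous on $[-1,1]$, of class $C^2$ in $(-1,1)$, equal to $+\infty$ outside $[-1,1]$, and $\widehat\beta(0)=0$.
\item[(C2)] $\sigma,\lambda\in C^{1,1}([-1,1])$.
\item[(C3)] $\kappa\in C^1(0,\infty)$ and $\kappa>0$.
\item[(C4)] $f\in L^\infty(\Omega\times(0,\infty))$.
\item[(C5)] $\theta_0,\varphi_0\in X$, $\min\theta_0>0$ and $\varphi_0(\overline\Omega)\subset D(\beta)$. For (P)$_{\rm c}$, the mean value $m_0$ of $\varphi_0$ belongs to $(-1,1)$.
\end{enumerate}
Here and below $Q_T:=\Omega\times(0,T)$ and
\[
X:=\Big\{v\in\bigcap_{\alpha<1}C^{1,\alpha}(\overline\Omega):\partial_\nu v=0\Big\},\qquad
\W_T:=\Big\{v\in\bigcap_{r<\infty}W^{2,1}_r(Q_T):\partial_\nu v=0\Big\}.
\]
If $v\in\W_T$, then $v$ and $\nabla v$ are H\"older continuous in $\overline{Q_T}$ and $v(t)\in X$ for all $t$. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$.

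\begin{df}\label{def}
A {\it strong solution} of (P) on $[0,T]$ is a quadruple $(\theta,\mu,\varphi,\xi)$ with
\[
\theta,\varphi\in\W_T,\qquad\min_{\overline{Q_T}}\theta>0,\qquad \mu\in L^2(0,T;H^2(\Omega)),\qquad\xi\in L^\infty(Q_T),
\]
which satisfies \eqref{e4} and solves the equations a.e.\ in $Q_T$.
\end{df}

For $k>0$ we set
\begin{equation}\label{Astar}
A_*(k):=16\int_{-\sqrt k}^{\infty}\frac{x+\sqrt k}{x^4+6x^2+1}\,dx .
\end{equation}

\begin{thm}\label{T1}
Assume {\rm(C1)--(C5)} and $\liminf_{s\to\infty}s^{-q}\kappa(s)>0$ for some $q>1/3$. Then, for every $T>0$, {\rm(P)} has a unique strong solution on $[0,T]$.
\end{thm}

\begin{thm}\label{T2}
Assume {\rm(C1)--(C5)}. Let $\kappa$ be constant, let $\lambda(s)=\ell s$ with $\ell>0$, and suppose that
\begin{equation}\label{cond}
\frac{2\ell}{c_s}<A_*\Big(\frac{\kappa\tau}{c_s\gamma}\Big).
\end{equation}
Then, for every $T>0$, {\rm(P)} has a unique strong solution on $[0,T]$. If $f=0$, then $\theta$, $\mu$, $\nabla\varphi$ and $\xi$ are bounded in $\Omega\times(0,\infty)$.
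\end{thm}

\begin{remark}
Restricting the integral in \eqref{Astar} to $x>0$ we find
\[
A_*(k)>4\sqrt2\ln(1+\sqrt2)+2\sqrt2\,\pi\sqrt k,
\]
so \eqref{simple} implies \eqref{cond}. System \eqref{fremond} corresponds to $\varphi=2\chi-1$, $c_s=1$, $\ell=1/2$, $\tau=\gamma=1/4$, and is covered for every $\kappa>0$. For the logarithmic potential, the boundedness of $\xi$ means that $\varphi$ is strictly separated from $\pm1$.
\end{remark}

We use three classical facts on linear equations with homogeneous Neumann conditions and initial value $v_0\in X$.
\begin{enumerate}
\item[(L1)] Let $a\in C(\overline{Q_T})$ be positive, $3<r<\infty$ and $F\in L^r(Q_T)$. Then $a\partial_tv-\Delta v=F$ has a unique solution in $W^{2,1}_r(Q_T)$, with norm at most $C(\|F\|_{L^r(Q_T)}+\|v_0\|_{W^{2-2/r,r}})$. The constant depends on $a$ only through its bounds and its modulus of continuity, and on $T$ only through an upper bound. The corresponding local estimates hold up to the boundary (\cite[Ch.~IV]{LSU}, \cite{DHP}).
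\item[(L2)] Let $a\in L^\infty(Q_T)$, $a\ge a_0>0$ and $F\in L^3(Q_T)$. Then the weak solution of $\partial_tv-\dv(a\nabla v)=F$ is bounded in terms of $a_0$, $T$, $v_0$ and $\|F\|_{L^3}$. A H\"older norm of $v$ is bounded in terms of these and $\sup a$ (De Giorgi's method, \cite[Ch.~III and V]{LSU}).
\item[(L3)] For $s$ in bounded subsets of $(0,\infty)$, the kernel $H(s,x,y)$ of the Neumann heat semigroup $e^{s\Delta}$ satisfies $H+s^{1/2}|\nabla_xH|+s|\partial_sH|\le Cs^{-3/2}e^{-c|x-y|^2/s}$ (\cite{EI}).
\end{enumerate}
We also use that $\partial_tv$, $\nabla v$ and $\Delta v$ vanish a.e.\ on each level set of a function $v\in W^{2,1}_r$.

The plan is the following. Section~\ref{S3} solves the phase equations for a given temperature by approximation. Section~\ref{S4} deals with local existence, uniqueness and continuation. Section~\ref{S5} contains the a priori estimates and the proof of Theorem~\ref{T1}. The Liouville theorem is established in Section~\ref{S6}, and Theorem~\ref{T2} is deduced from it in Section~\ref{S7}.

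\section{Approximation of the phase equations}\label{S3}

For (P)$_{\rm c}$ let $K:=(I-\tau\Delta)^{-1}$ with Neumann conditions and $\gamma_0:=\gamma/\tau$, and fix $m_1\in(|m_0|,1)$. For (P)$_{\rm n}$ let $K:=0$ and $\gamma_0:=0$. In the conserved case $K=\int_0^\infty e^{-s}e^{\tau s\Delta}ds$. Hence $K1=1$, the kernel of $K$ is symmetric and bounded below by some $k_0>0$, and $K$ maps $L^r(\Omega)$ continuously into $W^{1,r}(\Omega)$ for $1\le r\le\infty$. With
$\pi:=\sigma'(\varphi)-\lambda'(\varphi)\theta-\gamma_0\varphi$,
the two phase equations are equivalent to
\begin{equation}\label{phase}
\tau\partial_t\varphi-\gamma\Delta\varphi=-(I-K)(\xi+\pi),\qquad\xi\in\beta(\varphi),\qquad\mu=\gamma_0\varphi+K(\xi+\pi).
\end{equation}
Indeed, \eqref{e2} can be written as $\tau\partial_t\varphi-\gamma\Delta\varphi=\tau\Delta(\mu-\gamma_0\varphi)$. By a solution of \eqref{phase} we mean one with $\varphi\in\W_T$, $\varphi(0)=\varphi_0$ and $\xi\in L^\infty(Q_T)$. A tilde denotes the difference of quantities belonging to two solutions.

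\begin{lem}\label{L1stab}
Consider two solutions of \eqref{phase} corresponding to $\theta_1,\theta_2$, with $|\theta_i|,|\xi_i|\le N$. There exist $T_1,C>0$, depending only on $N$ and the data, such that
\[
\|\tilde\varphi\|_{L^\infty(0,t;L^1(\Omega))}+\|\tilde\xi\|_{L^1(Q_t)}\le C\|\tilde\theta\|_{L^1(Q_t)}\qquad\text{for }t\le\min\{T,T_1\}.
\]
\end{lem}
\begin{proof}
In the conserved case $\varphi_0$ takes the value $m_0$ in $\Omega$. By (L1) there are a ball $B\Subset\Omega$ and $T_1\in(0,1]$ such that $|\varphi_i|\le m_1$ in $B$ for $t\le T_1$. There $|\tilde\xi|\le C|\tilde\varphi|$. Take a nonzero $\zeta\in C_c^\infty(B)$ with $0\le\zeta\le1/2$. In the nonconserved case take $\zeta=0$ and $T_1=1$.

Let $\varsigma:=\sgn\tilde\varphi$ where $\tilde\varphi\ne0$, and $\varsigma:=\sgn\tilde\xi$ elsewhere. Then $\varsigma\tilde\xi=|\tilde\xi|$ by monotonicity. Since $\tau\partial_t\tilde\varphi-\gamma\Delta\tilde\varphi=0$ a.e.\ on $\{\tilde\varphi=0\}$, Kato's inequality holds with $\varsigma$ in place of $\sgn\tilde\varphi$. Thus
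\[
\tau\frac d{dt}\int_\Omega(1-\zeta)|\tilde\varphi|+\int_\Omega(1-\zeta)\big(|\tilde\xi|-K|\tilde\xi|\big)\le C\big(\|\tilde\varphi\|_1+\|\tilde\theta\|_1\big).
\]
In the conserved case the second integral equals $\int_\Omega\zeta K|\tilde\xi|-\int_\Omega\zeta|\tilde\xi|$, which is at least $k_0\|\zeta\|_1\|\tilde\xi\|_1-C\|\tilde\varphi\|_1$. In the other case it equals $\|\tilde\xi\|_1$. The Gronwall lemma gives the claim.
\end{proof}

\begin{lem}\label{Lphase}
For every $\theta\in L^\infty(Q_T)$, problem \eqref{phase} has a unique solution, and
\begin{align}
&\big\||\xi|+|\nabla\varphi|+|\mu|+|\nabla\mu|\big\|_{L^\infty(Q_T)}\le C\big(1+\|\theta\|_{L^\infty(Q_T)}\big),\label{inf}\\
&\|\varphi\|_{W^{2,1}_r(Q_T)}+\|\nabla\mu\|_{L^r(Q_T)}\le C_r\big(1+\|\theta\|_{L^r(Q_T)}\big)\qquad(3<r<\infty).\label{Lr}
\end{align}
Here $C$ is independent of $T$, and $C_r$ depends on $T$ only through an upper bound. Moreover, $\varphi(t)$ satisfies the conditions imposed on $\varphi_0$ in {\rm(C5)} for every $t\le T$.
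\end{lem}
\begin{proof}
Replace $\beta$ by its Yosida regularization $\beta_\ep$, and replace $\varphi$ in $\pi$ by its projection on $[-1,1]$. The nonlinearity is then globally Lipschitz in every $L^r(\Omega)$, so there is a solution $\varphi\in\W_T$. In the conserved case its mean value is $m_0$. Write $\xi=\beta_\ep(\varphi)$, and let $T_\ep\le T$ be the largest time such that $|\varphi|\le2$ in $Q_{T_\ep}$.

We claim that there is $\omega<1$, independent of $\ep$, $r$, $T$ and $\theta$, such that
\begin{equation}\label{contr}
\|(K\xi)^+\|_{L^r(Q_{T_\ep})}\le\omega\|\xi^+\|_{L^r(Q_{T_\ep})}+C\|1\|_{L^r(Q_{T_\ep})}\qquad(r\ge2).
\end{equation}
Only the conserved case needs a proof. For $t\le T_\ep$ put $S:=\{\varphi(t)>m_1\}$. The value of the mean gives $|\Omega\setminus S|\ge|\Omega|(m_1-m_0)/3$. Hence $K1_S\le\omega^2$ for a fixed $\omega<1$. By H\"older's inequality, $(K(\xi^+1_S))^r\le\omega^{2(r-1)}K((\xi^+)^r)$. Since $\xi\le\beta(m_1)+\xi^+1_S$ and $K$ preserves integrals, \eqref{contr} follows.

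By (C5), $|\beta_\ep(\varphi_0)|\le N_0$ with $N_0$ independent of $\ep$. Testing the equation with $(\xi^+)^{r-1}$ we find that $y:=\|\xi^+\|_{L^r(Q_{T_\ep})}$ satisfies
\[
y^r\le\tau|\Omega|N_0^{r-1}+y^{r-1}\big(\omega y+C\|1+|\theta|\|_{L^r(Q_T)}\big).
\]
So either $y\le N_0$ or $(1-\omega)y\le\tau|\Omega|+C\|1+|\theta|\|_{L^r(Q_T)}$. The same holds for $\xi^-$, and we may let $r\to\infty$. As $|\varphi|\le1+\ep|\xi|$, we get $T_\ep=T$ for small $\ep$. Now (L1) yields \eqref{Lr}. Its local version on time intervals of unit length, together with $|\varphi|\le2$, yields \eqref{inf}. Along a sequence $\ep\searrow0$, $\varphi$ converges uniformly and $\xi$ weakly$^*$. The limit solves \eqref{phase}, by the maximal monotonicity of $\beta$.

For any solution, $\varphi$ takes its values in the closed set $\{s:\beta(s)\cap[-N,N]\ne\emptyset\}$, where $N=\|\xi\|_{L^\infty}$. This proves the last assertion. Uniqueness follows by applying Lemma~\ref{L1stab} from the last time up to which two solutions coincide.
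\end{proof}

\section{Existence and uniqueness of local solutions}\label{S4}

In this section and the next we write
\[
w:=\partial_t\varphi,\qquad\Phi(s):=\int_1^s\kappa,\qquad e:=c_s\theta+\frac\gamma2|\nabla\varphi|^2+W(\varphi),
\]
where $W:=\widehat\beta+\sigma-\min\sigma\ge0$. We also put $F:=\tau w^2-\lambda'(\varphi)\theta w+|\nabla\mu|^2+f\theta$, so that \eqref{e1} reads $c_s\partial_t\theta-\Delta\Phi(\theta)=F$.

For a strong solution, $W$ is Lipschitz on the range of $\varphi$ and $\partial_tW(\varphi)=(\xi+\sigma'(\varphi))w$. Multiplying \eqref{e3} by $w$ and using \eqref{e1}, we obtain the energy balance
\begin{equation}\label{enloc}
\partial_te-\Delta\Phi(\theta)=\gamma\dv(w\nabla\varphi)+\mu w+|\nabla\mu|^2+f\theta .
\end{equation}
More precisely, for $\phi\in W^{2,1}_2$ with $\partial_\nu\phi=0$,
\begin{equation}\label{en}
\frac d{dt}\int_\Omega e\phi=\int_\Omega\Big(e\,\partial_t\phi+\Phi(\theta)\Delta\phi-\gamma w\nabla\varphi\cdot\nabla\phi+(\mu w+|\nabla\mu|^2+f\theta)\phi\Big).
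\end{equation}
Since $\mu w+|\nabla\mu|^2=\dv(\mu\nabla\mu)$, the choice $\phi=1$ gives
\begin{equation}\label{mass}
\int_\Omega e(t)\le\exp\big(t\|f\|_{L^\infty}/c_s\big)\int_\Omega e(0).
\end{equation}

\begin{lem}\label{Lloc}
Problem {\rm(P)} has a strong solution on $[0,T]$ for some $T>0$.
\end{lem}
\begin{proof}
For $T\le1$ let $\mathcal S$ be the set of all $\bar\theta$ with $\bar\theta(0)=\theta_0$ and $\|\bar\theta-\theta_0\|_{C^{1/2}(\overline{Q_T})}\le\frac12\min\theta_0$. It is convex and compact in $C(\overline{Q_T})$. Extend $\bar\theta\in\mathcal S$ to $Q_1$ as a constant in time for $t\ge T$. Solve \eqref{phase} with $\bar\theta$, and form $F$ with $\bar\theta$ in place of $\theta$. Then solve
\[
\frac{c_s}{\kappa(\bar\theta)}\partial_tv-\Delta v=F,\qquad\partial_\nu v=0,\qquad v(0)=\Phi(\theta_0)\in X .
\]
By \eqref{Lr} and (L1), $v$ is bounded in every $W^{2,1}_r(Q_1)$, and hence in $C^{3/4}(\overline{Q_1})$, uniformly in $T$ and $\bar\theta$. For small $T$, therefore, $\theta:=\Phi^{-1}(v)$ is well defined in $Q_T$, and $\|\theta-\theta_0\|_{C^{1/2}(\overline{Q_T})}\le CT^{1/4}$ by interpolation. Thus $\bar\theta\mapsto\theta$ maps $\mathcal S$ into itself.

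Let also $T\le T_1$. If $\bar\theta_n\to\bar\theta$ in $\mathcal S$, then $\xi_n+\pi_n$ converges in $L^1(Q_T)$ by Lemma~\ref{L1stab}, and so in every $L^r(Q_T)$ by \eqref{inf}. By (L1), $F_n\to F$ in every $L^r(Q_T)$, and then $v_n\to v$ uniformly. The Schauder theorem provides a fixed point.
\end{proof}

\begin{lem}\label{Luniq}
Problem {\rm(P)} has at most one strong solution on any interval $[0,T]$.
\end{lem}
\begin{proof}
Since (C5) holds at all times, it suffices to show that two solutions agree for small $t$. Let $T_1\le T$ be as in Lemma~\ref{L1stab}, let $t\le T_1$, and set $n(t):=\|\tilde\theta\|_{L^1(Q_t)}$. For each solution, the function $g:=\tau w-\gamma\Delta\varphi$ is bounded by \eqref{phase}. By Lemma~\ref{L1stab}, $\tilde\xi+\tilde\pi$ and $\tilde g$ are bounded in $L^1(Q_t)$ by $Cn(t)$. By (L3), $H$ and $\nabla_xH$ belong to $L^{6/5}$ with respect to $(s,x)$, uniformly in $y$. Hence
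\begin{equation}\label{diffs}
\|\tilde g\|_{L^1(Q_t)}+\|\tilde\varphi\|_{L^{6/5}(0,t;W^{1,6/5}(\Omega))}+\|\tilde\mu\|_{L^1(0,t;W^{1,1}(\Omega))}\le Cn(t).
\end{equation}
Let $\mathbb S:=\nabla\varphi\otimes\nabla\varphi-\frac12|\nabla\varphi|^2I$. Then $\tau w\nabla\varphi=\gamma\dv\mathbb S+g\nabla\varphi$, and $\mathbb S\nu$ is normal to $\Gamma$. So \eqref{en} takes a form which does not contain $w$:
\[
\frac d{dt}\int_\Omega e\phi=\int_\Omega\Big(e\,\partial_t\phi+\Phi(\theta)\Delta\phi+\frac{\gamma^2}\tau\,\mathbb S:D^2\phi-\Big(\frac\gamma\tau g\nabla\varphi+\mu\nabla\mu\Big)\cdot\nabla\phi+f\theta\phi\Big).
\]
The function $\bar\kappa:=\int_0^1\kappa(\theta_2+s\tilde\theta)\,ds$ is continuous and positive. Let $\phi$ solve
\[
c_s\partial_t\phi+\bar\kappa\Delta\phi=-1_{(0,t)}\sgn\tilde\theta\ \text{ in }Q_{T_1},\qquad\partial_\nu\phi=0,\qquad\phi(T_1)=0 .
\]
Then $\phi(t)=0$. By (L1) and embedding, $\|\phi\|_{W^{2,1}_6}+\|\phi\|_{L^\infty}+\|\nabla\phi\|_{L^\infty}\le Ct^{1/6}$. We subtract the identities for the two solutions and integrate over $(0,t)$. The terms $c_s\tilde\theta\partial_t\phi+\bar\kappa\tilde\theta\Delta\phi$ contribute $-n(t)$. By \eqref{diffs} and the boundedness of $\nabla\varphi_i$, $g_i$, $\xi_i$, $\mu_i$ and $\nabla\mu_i$, all other terms are at most $Ct^{1/6}n(t)$. Thus $n(t)=0$ for small $t$, and Lemma~\ref{L1stab} completes the proof.
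\end{proof}

Consequently (P) has a unique maximal strong solution, defined on some interval $[0,T^*)$.

\begin{lem}\label{Lcont}
If $T^*<\infty$, then $\inf_{Q_{T^*}}\theta>0$ and $\sup_{Q_{T^*}}\theta=\infty$.
\end{lem}
\begin{proof}
By Young's inequality, $F\ge-C(\theta+\theta^2)$. Let $y$ solve $c_sy'=-C(y+y^2)$ with $y(0)=\min\theta_0$. Testing \eqref{e1} with $-(y-\theta)^+$ shows that $\theta\ge y(T^*)>0$.

Suppose that $\theta$ is bounded. By Lemma~\ref{Lphase}, $\varphi\in\W_{T^*}$, $\xi$ is bounded and $F\in L^r(Q_{T^*})$ for all $r$. By (L2), $\theta$ is H\"older continuous in $\overline{Q_{T^*}}$. Then (L1), applied to $\Phi(\theta)$, gives $\theta\in\W_{T^*}$. The values at $T^*$ satisfy (C5), and Lemma~\ref{Lloc} extends the solution. This is a contradiction.
\end{proof}

\section{Estimates for (P)}\label{S5}

\begin{proof}[\bf Proof of Theorem~\ref{T1}]
Suppose that $T^*<\infty$. By Lemma~\ref{Lcont}, $\kappa(\theta)\ge c\theta^q$ in $Q_{T^*}$. Let $r>2$ and test \eqref{e1} with $\theta^{r-1}$. By H\"older's inequality and \eqref{Lr} with exponent $r+1$,
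\[
\iint_{Q_t}|\nabla\theta^{(r+q)/2}|^2\le C+C\iint_{Q_t}\theta^{r+1}\qquad(t<T^*).
\]
Moreover, $\int_\Omega\theta^{r+q+2/3}\le\|\theta\|_1^{2/3}\|\theta^{(r+q)/2}\|_6^2$. Hence \eqref{mass} and the Sobolev inequality give
\[
\iint_{Q_t}\theta^{r+q+2/3}\le C+C\iint_{Q_t}\big(\theta^{r+1}+\theta^{r+q}\big).
\]
Since $q+2/3>1$, the last integral can be absorbed. So $\theta$, and by \eqref{Lr} also $F$, belongs to every $L^r(Q_{T^*})$. By (L2), $\theta$ is bounded, which contradicts Lemma~\ref{Lcont}.
\end{proof}

In the rest of this section $\kappa$ is constant and $\lambda(s)=\ell s$ with $\ell>0$. Condition \eqref{cond} is not needed yet. We fix $t_0<T^*$ and assume that
\begin{equation}\label{EM}
\sup_{t\le t_0}\int_\Omega e(t)\le E,\qquad\theta\le M\ \text{ in }Q_{t_0},\qquad M\ge2 .
\end{equation}
Constants may depend on $E$ and the data, but not on $M$ or $t_0$. We write $\Omega_\rho(x):=\Omega\cap B_\rho(x)$.

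\begin{lem}\label{Lmu}
For every interval $I\subset[0,t_0]$,
\[
\int_I\big(\|w\|_2^2+\|\mu\|_{H^2(\Omega)}^2\big)\le C(1+M|I|).
\]
\end{lem}
\begin{proof}
Test \eqref{e3} with $w$. Since $\int_\Omega\mu w\le0$ and $\|\theta\|_2^2\le CM$, the bound for $w$ follows from \eqref{EM}. In the conserved case let $\bar\mu$ be the mean value of $\mu$. By \eqref{e2}, $\|\mu-\bar\mu\|_{H^2}\le C\|w\|_2$. We test \eqref{e3} with $\varphi-m_0$ and use $\xi(\varphi-m_0)\ge(m_1-|m_0|)|\xi|-C$. This gives $\|\xi\|_1\le C(1+\|w\|_2)$. Integrating \eqref{e3} over $\Omega$, we obtain the same bound for $|\bar\mu|$.
\end{proof}

\begin{lem}\label{Lball}
Let $M^{-1/2}\le\rho\le1$ and $x\in\overline\Omega$, and let $I\subset[0,t_0]$ be an interval with $|I|\le\rho^2$. Then
\[
\int_I\!\int_{\Omega_\rho(x)}|\nabla\varphi|^2\le C\rho^3(1+\rho^2M^{1/2}),\qquad
\int_I\!\int_{\Omega_\rho(x)}w^2\le C\rho^3M\ln(1+M\rho^2).
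\]
\end{lem}
\begin{proof}
Take $\zeta\in C_c^\infty(B_{2\rho}(x))$ with $\zeta=1$ on $B_\rho(x)$, $0\le\zeta\le1$ and $|\nabla\zeta|\le C/\rho$. We have $\ell\theta(\varphi-1)\le0$ and $\xi(\varphi-1)\ge-\widehat\beta(1)$. Hence testing \eqref{e3} with $(\varphi-1)\zeta^2$ leads to
\[
\frac\tau2\frac d{dt}\int_\Omega(\varphi-1)^2\zeta^2+\frac\gamma2\int_\Omega|\nabla\varphi|^2\zeta^2\le C\rho+C\rho^3\|\mu\|_\infty .
\]
Lemma~\ref{Lmu} gives $\int_I\|\mu\|_\infty\le C\rho^2M^{1/2}$, and the first estimate follows.

Next put $u:=\theta+\rho^{-2}$ and test \eqref{e1} with $\zeta^2/u$. We get
\[
\frac d{dt}\int_\Omega\big(c_s\ln(\rho^2u)+\ell\varphi\big)\zeta^2
\ge\int_\Omega\frac{\tau w^2+\ell\rho^{-2}w+f\theta}{u}\,\zeta^2-\kappa\int_\Omega|\nabla\zeta|^2
\ge\frac\tau2\int_\Omega\frac{w^2}u\zeta^2-C\rho .
\]
Since $1\le\rho^2u\le1+M\rho^2$ and $u\le2M$, integration over $I$ proves the second estimate.
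\end{proof}

The next lemma shows that, on balls much larger than $M^{-1/2}$, the mean energy is much smaller than $M$.

\begin{lem}\label{Lmorrey}
Let $0<\delta\le\min\{t_0,1/2\}$, $M^{-1/2}\le R\le\delta^{1/2}$ and $x_0\in\overline\Omega$. Then
\[
R^{-3}\int_{\Omega_R(x_0)}e(t_0)\le CM\big((MR^2)^{-1/4}+\delta^{1/4}+M^{-1/8}\big)+C\delta^{-3/2}.
\]
\end{lem}
\begin{proof}
For $t\in[t_0-\delta,t_0]$ put $s:=R^2+t_0-t$ and
$\phi(t):=R^{-3}e^{(\kappa/c_s)s\Delta}1_{\Omega_{\Lambda R}(x_0)}$.
By (L3) and $e^{s\Delta}1=1$, we can fix $\Lambda$ so large that $\phi(t_0)\ge R^{-3}/2$ on $\Omega_R(x_0)$. Again by (L3),
\[
\phi+s^{1/2}|\nabla\phi|+s|\partial_t\phi|\le Cs^{-3/2}e^{-c|x-x_0|^2/s}.
\]
As $c_s\partial_t\phi+\kappa\Delta\phi=0$, identity \eqref{en} gives
\[
\int_\Omega e(t_0)\phi(t_0)\le C\delta^{-3/2}+C\int_{t_0-\delta}^{t_0}\!\int_\Omega\Big((1+|\nabla\varphi|^2)|\partial_t\phi|+|w||\nabla\varphi||\nabla\phi|+(|\mu w|+|\nabla\mu|^2+M)\phi\Big).
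\]
We split the time interval into the pieces $I_j$ on which $\rho^2\le s\le2\rho^2$, where $\rho^2=2^jR^2\le2\delta$. There are at most $C\ln M$ of them. For each piece, cover $\Omega$ by balls of radius $\rho$ with bounded overlap, apply Lemma~\ref{Lball} on each ball, and sum the Gaussian weights. The first two terms then contribute at most
\[
C\big(\rho^{-2}+M^{1/2}\big)+CM\Big(\frac{\ln(1+M\rho^2)}{M\rho^2}\Big)^{1/2}+CM^{3/4}(\ln M)^{1/2}.
\]
By Lemma~\ref{Lmu} and $\|\phi\|_2\le C\rho^{-3/2}$, the last term contributes at most
\[
C\rho^{-3/2}\int_{I_j}\big(\|\mu\|_\infty\|w\|_2+\|\nabla\mu\|_4^2+M\big)\le CM\rho^{1/2}.
\]
Summation over $j$ proves the lemma.
\end{proof}

\section{Estimates for the limit problem (P)$_\infty$}\label{S6}

Let $k>0$ and $0<A<A_*(k)$. In $\R^3\times(-\infty,0]$ we consider
\begin{equation*}\tag*{(P)$_\infty$}
\begin{cases}
\partial_t\vt-k\Delta\vt=|\partial_t\chi|^2-\vt\,\partial_t\chi,&\quad\vt\ge0,\\[1mm]
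\partial_t\chi-\Delta\chi=g:=\vt\,1_{\{\chi<A\}},&\quad0\le\chi\le A.
\end{cases}
\end{equation*}
Solutions are required to belong to $W^{2,1}_r(Z_R)$ for all $r,R<\infty$, where $Z_R:=B_R(0)\times(-R^2,0)$. In this section $w:=\partial_t\chi$, $p:=\nabla\chi$ and $e:=\vt+\frac12|p|^2$, and $\G(x,s)$ is the heat kernel of $\R^3$. Since $w=0$ a.e.\ on $\{\chi=A\}$, we have
\begin{equation}\label{ids}
\vt w=gw,\qquad\vt g=g^2,\qquad\partial_te-k\Delta\vt=\dv(wp).
\end{equation}
Define
\[
\E(R):=\frac1R\sup_{-R^2\le t\le0}\int_{B_R}e(t),\qquad P(R):=\frac1{R^3}\iint_{Z_R}|p|^2 .
\]
The pair $(R^2\vt,\chi)(Rx,R^2t)$ is again a solution, and its quantities $\E(1)$, $P(1)$ equal $\E(R)$, $P(R)$.

\begin{thm}\label{Liouville}
If a solution of {\rm(P)$_\infty$} satisfies $\E(R)=O(R^{3/2})$ as $R\to\infty$, then $\vt\equiv0$.
\end{thm}

A growth condition is needed, because $\chi\equiv A$, $\vt\equiv1$ is a solution. The proof rests on three lemmas, in which constants depend only on $k$ and $A$. The inequality $A<A_*(k)$ enters only through the first.

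\begin{lem}\label{mult}
There exist $a\in(\frac12,1)$ and positive functions $h,m\in C^1([0,A])$ such that
\begin{equation}\label{hm}
(h'-ah-m)^2<4ahm,\qquad a(kh'+m)^2<-4k(1-a)hm'\qquad\text{on }[0,A].
\end{equation}
\end{lem}
\begin{proof}
The inequalities are strict, so it suffices to satisfy them with $a=1/2$. Put
\[
N(z):=4kz^2(1-z)^2+\big(z^2+k(1-z)^2\big)^2 .
\]
The substitution $x=\sqrt k(1-z)/z$ gives $N(z)=z^4(x^4+6x^2+1)$ and
\[
\int_0^\infty\frac{16kz}{N(z)}\,dz=A_*(k).
\]
Choose $0<z_1<z_2$ and $\Lambda>1$ such that the integral over $(z_1,z_2)$ equals $\Lambda A$. The solution of $16kzz'=-\Lambda N(z)$, $z(0)=z_2$, stays in $[z_1,z_2]$ on $[0,A]$. For $\ep\ge0$ define
\[
h':=\big(\tfrac12(1-z)^2+\ep\big)h,\quad h(0):=1,\qquad m:=\tfrac12z^2h .
\]
For $\ep=0$ we compute
\[
-4khm'-(kh'+m)^2=\tfrac14h^2\big(-16kzz'-N(z)\big)=\tfrac14(\Lambda-1)h^2N(z)>0 .
\]
So the second inequality in \eqref{hm} holds for all small $\ep$. If $0<\ep<z_1$, then
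\[
(h'-\tfrac12h-m)^2=h^2(z-\ep)^2<h^2z^2=2hm,
\]
which is the first one.
\end{proof}

\begin{lem}\label{diss}
Let $u:=1+\vt$. Every solution of {\rm(P)$_\infty$} satisfies
\[
\iint_{Z_{1/2}}\big(u^{a-1}(w^2+g^2)+u^a|p|^2\big)\le C\E(1).
\]
\end{lem}
\begin{proof}
Let $G=G(\vt):=u^a-1$, so that $0\le G\le\vt$, and evaluate $h$ and $m$ at $\chi$. From the first equation and $\Delta\chi=w-g$ we obtain
\begin{equation}\label{key}
\partial_t(Gh)-\dv\big(kG'h\nabla\vt+Gm\,p\big)=D_1+D_2,
\end{equation}
where
\begin{align*}
D_1&:=G'hw^2+(Gh'-\vt G'h-Gm)w+Gmg,\\
D_2&:=-kG''h|\nabla\vt|^2-G'(kh'+m)\nabla\vt\cdot p-Gm'|p|^2 .
\end{align*}
Write $G=\vt u^{a-1}-b$, where $b:=1-u^{a-1}$ satisfies $0\le b\le\min\{1,\vt\}$. By \eqref{ids},
\begin{align*}
D_1&=u^{a-1}\big[ahw^2+(h'-ah-m)wg+mg^2\big]-b\big((h'-m)w+mg\big),\\
D_2&=u^a\big[ka(1-a)h|\nabla\ln u|^2-a(kh'+m)\nabla\ln u\cdot p-m'|p|^2\big]+m'|p|^2 .
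\end{align*}
By \eqref{hm}, both quadratic forms in square brackets are uniformly positive definite. Moreover $bg\le\vt$. Since $b^2u^{1-a}\le2\vt$, we also have $b|w|\le\ep u^{a-1}w^2+C_\ep\vt$ for each $\ep>0$. Therefore
\[
D_1+D_2\ge c\big(u^{a-1}(w^2+g^2)+u^a|p|^2\big)-Ce .
\]
Let $\zeta$ be a smooth cut-off function which equals $1$ on $Z_{1/2}$ and vanishes near the parabolic boundary of $Z_1$. The vector field in \eqref{key} equals $k\nabla(Gh)+G(m-kh')p$. Hence
\[
\iint_{Z_1}(D_1+D_2)\zeta^2=\int_{B_1}Gh\zeta^2\Big|_{t=0}-\iint_{Z_1}Gh\,(\partial_t+k\Delta)\zeta^2+\iint_{Z_1}G(m-kh')\,p\cdot\nabla\zeta^2 .
\]
The first two terms on the right are at most $C\E(1)$. The last integrand is at most $\ep u^a|p|^2\zeta^2+C_\ep\vt$. Taking $\ep$ small, we conclude.
\end{proof}

\begin{lem}\label{decay}
There exist $\rho\in(0,\frac18]$, $\alpha>0$ and $C_1>0$ such that, for every solution of {\rm(P)$_\infty$} and every $R>0$,
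\begin{align}
\E(\rho R)&\le\rho^{7/4}\E(R)+C_1P(R),\label{dE}\\
P(\rho R)&\le\tfrac14P(R)+C_1\E(R)^{1+\alpha}.\label{dP}
\end{align}
\end{lem}
\begin{proof}
By scaling we may take $R=1$. Since $1-a<a$, for every $\ep>0$ we have
\[
|w||p|\le\ep u^{a-1}w^2+\frac1{4\ep}u^{1-a}|p|^2\le\ep\big(u^{a-1}w^2+u^a|p|^2\big)+C_\ep|p|^2 .
\]
Thus Lemma~\ref{diss} controls the energy flux:
\begin{equation}\label{flux}
\iint_{Z_{1/2}}|w||p|\le C\ep\,\E(1)+C_\ep P(1).
\end{equation}
Let $\rho\le1/8$ and $t_0\in[-\rho^2,0]$. For $t\le t_0$ put $\phi:=\zeta\,\G(x,k(\rho^2+t_0-t))$, where now $\zeta\ge0$ equals $1$ on $Z_{1/4}$ and vanishes near the parabolic boundary of $Z_{1/2}$. Then $\phi(t_0)\ge c\rho^{-3}$ on $B_\rho$. The function $\partial_t\phi+k\Delta\phi$ vanishes in $Z_{1/4}$, and so it is bounded independently of $\rho$. By \eqref{ids},
\[
\int_{B_{1/2}} e(t_0)\phi(t_0)=\int_{-1/4}^{t_0}\int_{B_{1/2}}\Big(\vt(\partial_t\phi+k\Delta\phi)+\tfrac12|p|^2\partial_t\phi-wp\cdot\nabla\phi\Big).
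\]
Together with \eqref{flux} this yields
\begin{equation}\label{preE}
\E(\rho)\le(C\rho^2+C_\rho\ep)\E(1)+C_{\rho,\ep}P(1).
\end{equation}

Next write $\chi=\chi_0+\chi_1$ in $Z_{1/2}$, where $\partial_t\chi_1-\Delta\chi_1=g$ and $\chi_1=0$ on the parabolic boundary. By the maximum principle $\chi_1\ge0$ and $\chi_0\ge0$, so that $\chi_1\le A$. Since $\G\in L^{3/2}(\R^3\times(0,1))$, we have $\|\chi_1\|_{L^{3/2}}\le C\|g\|_{L^1}\le C\E(1)$, all norms being taken on $Z_{1/2}$. Also $g^{1+a}\le g+2u^{a-1}g^2$, so Lemma~\ref{diss} gives $\|g\|_{L^{1+a}}^{1+a}\le C\E(1)$. As $(1+a)/a>3/2$, we infer that
\[
\iint_{Z_{1/2}}|\nabla\chi_1|^2\le\iint_{Z_{1/2}}g\chi_1\le C\|g\|_{L^{1+a}}\Big(\iint_{Z_{1/2}}\chi_1^{3/2}\Big)^{\frac a{1+a}}\le C\E(1)^{1+\alpha},\qquad\alpha:=\frac a{2(1+a)} .
\]
The function $\nabla\chi_0$ is caloric, whence $\sup_{Z_{1/4}}|\nabla\chi_0|^2\le C\iint_{Z_{1/2}}|\nabla\chi_0|^2$. Therefore
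\begin{equation}\label{preP}
P(\rho)\le C\rho^2P(1)+C_\rho\E(1)^{1+\alpha}.
\end{equation}
It remains to choose first $\rho$ and then $\ep$ small in \eqref{preE} and \eqref{preP}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Liouville}]
The function $v:=(A-\chi)^2$ satisfies $0\le v\le A^2$ and
\[
\partial_tv-\Delta v=-2(A-\chi)g-2|p|^2\le-2|p|^2 .
\]
Testing with a cut-off function for $Z_R$ in $Z_{2R}$ gives $P(R)\le C$ for all $R$. Testing with $\G(x,1-t)$, multiplied by a spatial cut-off which is then removed, gives
\begin{equation}\label{gauss}
\int_{-\infty}^0\int_{\R^3}|p|^2\,\G(x,1-t)\le A^2/2 .
\end{equation}
For $j\in\mathbb Z$ let $\E_j:=\E(\rho^{-j})$ and $P_j:=P(\rho^{-j})$. By the growth assumption, $\rho^{7n/4}\E_{j+n}\to0$ as $n\to\infty$. So iteration of \eqref{dE} leads to
\begin{equation}\label{series}
\E_j\le C_1\sum_{n\ge1}\rho^{7(n-1)/4}P_{j+n}.
\end{equation}
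In particular $\E$ is bounded on $(0,\infty)$. For $R\ge1$ and $0<\delta<1$ we have
\[
P(R)\le2\delta\,\E(R)+C_\delta\int_{-R^2}^{-\delta R^2}\int_{\R^3}|p|^2\,\G(x,1-t).
\]
By \eqref{gauss}, the integral tends to $0$ as $R\to\infty$. Since $\delta$ is arbitrary, $P(R)\to0$. By \eqref{series}, $Y_j:=\E_j+4C_1P_j\to0$ as $j\to+\infty$.

Finally, \eqref{dE} and \eqref{dP} imply
\[
Y_{j-1}\le\tfrac14\E_j+2C_1P_j+4C_1^2\E_j^{1+\alpha}\le\tfrac12Y_j\qquad\text{whenever }16C_1^2Y_j^\alpha\le1 .
\]
This smallness condition holds for large $j$, and it passes from $j$ to $j-1$. Hence it holds for all $j$, and $Y_i\le2^{i-j}Y_j$ for $i<j$. Letting $j\to\infty$, we find $Y_i=0$ for every $i$. Thus $\vt\equiv0$.
\end{proof}

\section{Rescaling of (P) and passage to the limit}\label{S7}

\begin{lem}\label{Lbound}
Under the assumptions of Theorem~\ref{T2}, let $T^*\in(0,\infty]$ be the maximal existence time and suppose that $\sup_{t<T^*}\int_\Omega e(t)<\infty$, with $e$ as in Section~\ref{S4}. Then $\theta$ is bounded in $\Omega\times(0,T^*)$.
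\end{lem}
\begin{proof}
Otherwise there are $x_n\in\overline\Omega$ and $t_n\to T^*$ such that
\[
M_n:=\theta(x_n,t_n)=\max_{\overline{Q_{t_n}}}\theta\to\infty .
\]
Let $d_n:=M_n^{-1/2}$ and $\Omega^n:=(\Omega-x_n)/d_n$. For $y\in\Omega^n$ and $-t_nM_n<s\le0$ set
\[
(\theta_n,\varphi_n,\xi_n,\mu_n,\omega_n,f_n)(y,s):=\big(d_n^2\theta,\ \varphi,\ d_n^2\xi,\ d_n^2\mu,\ d_n^4|\nabla\mu|^2,\ d_n^2f\big)(x_n+d_ny,\,t_n+d_n^2s).
\]
Then $0<\theta_n\le1=\theta_n(0,0)$ and $|\varphi_n|\le1$. With $w_n:=\partial_s\varphi_n$ we have
\begin{align}
&\tau w_n-\gamma\Delta\varphi_n+\xi_n=\ell\theta_n+\mu_n-d_n^2\sigma'(\varphi_n),\label{r1}\\
&c_s\partial_s\theta_n-\kappa\Delta\theta_n=\tau w_n^2-\ell\theta_nw_n+\omega_n+f_n\theta_n,\label{r2}
\end{align}
with homogeneous Neumann conditions.

{\it Compactness.} By \eqref{inf} on $Q_{t_n}$, the functions $\xi_n$, $\mu_n$ and $\omega_n$ are uniformly bounded. By Lemma~\ref{Lmu} and the Sobolev inequality, for fixed $R$ and large $n$,
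\begin{equation}\label{small}
\int_{-R^2}^0\|\mu_n\|_{L^\infty(\Omega^n)}^2\le Cd_n^2(1+R^2),\qquad\int_{-R^2}^0\|\omega_n\|_{L^3(\Omega^n)}\le Cd_n(1+R^2).
\end{equation}
Along a subsequence, $\Omega^n$ converges locally smoothly to a set $\Omega^\infty$. This set is $\R^3$ or a half-space, and its closure contains $0$. We apply the local estimates in (L1) first to \eqref{r1} and then to \eqref{r2}. They show that $\varphi_n$ and $\theta_n$ are bounded in $W^{2,1}_r((\Omega^n\cap B_R)\times(-R^2,0))$ for all $r$ and $R$. So, along a further subsequence, they converge to functions $\varphi_\infty$ and $\theta_\infty$, weakly in these spaces and locally uniformly together with their gradients. Near the boundary this is understood after flattening. Also $\xi_n\to\xi_\infty$ weakly$^*$. The limits satisfy the Neumann conditions, and $\theta_\infty(0,0)=1$.

{\it The limit equations.} Let $w_\infty:=\partial_s\varphi_\infty$. From \eqref{r1} and \eqref{small},
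\[
\tau w_\infty-\gamma\Delta\varphi_\infty+\xi_\infty=\ell\theta_\infty .
\]
For each $s_0\in(0,1)$, the graph $\beta$ is bounded above on $[-1,s_0]$ and bounded below on $[-s_0,1]$. Since $\xi_n\in d_n^2\beta(\varphi_n)$, we obtain $\xi_\infty\le0$ on $\{\varphi_\infty<1\}$ and $\xi_\infty\ge0$ on $\{\varphi_\infty>-1\}$. On $\{|\varphi_\infty|=1\}$ the equation gives $\xi_\infty=\ell\theta_\infty\ge0$ a.e. Altogether $\xi_\infty=\ell\theta_\infty1_{\{\varphi_\infty=1\}}$, that is,
\begin{equation}\label{lim1}
\tau w_\infty-\gamma\Delta\varphi_\infty=\ell\theta_\infty1_{\{\varphi_\infty<1\}} .
\end{equation}
Instead of \eqref{r2} we use the rescaled form of \eqref{enloc},
\[
\partial_s\Big(c_s\theta_n+\frac\gamma2|\nabla\varphi_n|^2+d_n^2W(\varphi_n)\Big)-\kappa\Delta\theta_n=\gamma\dv(w_n\nabla\varphi_n)+\mu_nw_n+\omega_n+f_n\theta_n .
\]
By \eqref{small} and the convergences above, each term converges in the sense of distributions. Using also \eqref{lim1}, we arrive at
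\begin{equation}\label{lim2}
c_s\partial_s\theta_\infty-\kappa\Delta\theta_\infty=\gamma w_\infty\Delta\varphi_\infty=\tau w_\infty^2-\ell\theta_\infty w_\infty .
\end{equation}

{\it Growth at infinity.} Fix $R\ge1$, $s\le0$ and $0<\delta<\min\{T^*,1/2\}$. For large $n$ we apply Lemma~\ref{Lmorrey} with $M=M_n$, at time $t_n+d_n^2s$, on the ball $B_{Rd_n}(x_n)$. We divide by $M_n$, let $n\to\infty$, and then let $\delta\searrow0$. The result is
\begin{equation}\label{growth}
\int_{\Omega^\infty\cap B_R}\big(\theta_\infty+|\nabla\varphi_\infty|^2\big)(s)\le CR^{5/2}.
\end{equation}

{\it Conclusion.} If $\Omega^\infty$ is a half-space, extend $\theta_\infty$ and $\varphi_\infty$ by even reflection. Thanks to the Neumann conditions, the regularity and the equations \eqref{lim1}, \eqref{lim2} persist in $\R^3$. Since $0\in\overline{\Omega^\infty}$, estimate \eqref{growth} holds on $B_R$ with the constant doubled. Now set
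\[
\vt(y,t):=\frac{\ell^2}{c_s\gamma}\,\theta_\infty\Big(y,\frac\tau\gamma t\Big),\qquad
\chi(y,t):=\frac\ell{c_s}\Big(1+\varphi_\infty\Big(y,\frac\tau\gamma t\Big)\Big).
\]
This pair solves (P)$_\infty$ with $k=\kappa\tau/(c_s\gamma)$ and $A=2\ell/c_s$. We have $A<A_*(k)$ by \eqref{cond}, and $\E(R)\le CR^{3/2}$ for $R\ge1$ by \eqref{growth}. Theorem~\ref{Liouville} gives $\vt\equiv0$, which contradicts $\theta_\infty(0,0)=1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T2}]
If $T^*$ were finite, then \eqref{mass} and Lemma~\ref{Lbound} would show that $\theta$ is bounded, contrary to Lemma~\ref{Lcont}. So the solution is global, and it is unique by Lemma~\ref{Luniq}. If $f=0$, then by \eqref{mass} Lemma~\ref{Lbound} applies with $T^*=\infty$, and $\theta$ is bounded in $\Omega\times(0,\infty)$. The bounds for $\mu$, $\nabla\varphi$ and $\xi$ follow from \eqref{inf}.
\end{proof}

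\end{document}
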